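\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}[definition]{Example}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{teo}[definition]{Theorem}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathscr A}
\def\cod{\operatorname{cod}}
\def\ind{\operatorname{ind}}
\def\Loc{\operatorname{Loc}}
\def\eps{\varepsilon}

\title{Local invariants of generic maps in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the local first order Vassiliev invariants of generic maps from a closed $n$-manifold $N$ to a $p$-manifold $P$, for all $n,p\geq2$. When $2$ is invertible and orientations are ignored, they are exactly the combinations of the Euler characteristics of the even-dimensional multisingularity strata and, if $n\geq p$ are both even, of the fibre square $N\times_PN$. For $P=\R^p$ we also give the classification with orientations and with arbitrary coefficients. The answer involves only stable germs, and holds outside the extra-nice and the nice dimensions, where the transitions have moduli. Finally we show that, in nice dimensions which are not extra-nice, some homotopic stable maps cannot be joined by any locally stable family.
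\end{abstract}

\maketitle

\section{Introduction}

A generic path between two stable maps passes through finitely many unstable ones, and each time it undergoes a transition concentrated at one point of the target. Following Vassiliev (\cite{Va90}) and Arnold (\cite{Ar}), one studies an invariant of stable maps through its jumps at these transitions. The invariant is called \emph{local} if each jump depends only on the diffeomorphism class of the transition. The basic problem is to find all local invariants and to say what they measure.

This has been done in a few low dimensions. Goryunov solved the problem for maps of surfaces to $\R^3$ (\cite{Go97}), and Ohmoto and Aicardi for maps of surfaces to the plane (\cite{OA}). Maps between $3$-manifolds were treated by Oset Sinha and Romero Fuster (\cite{OR}) and by Goryunov (\cite{Go13}). There are related classifications for maps of $3$-manifolds to the plane (\cite{Ya}), for immersions of $3$-manifolds in $\R^4$ (\cite{CRW}) and for fronts (\cite{GA}). Ohmoto (\cite{Oh}) set up a framework for all dimensions based on Thom--Mather theory, but as far as we know no classification was available in that generality.

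The method of those classifications is to list the multigerms of $\A_e$-codimension $1$ and $2$, read one equation from each bifurcation diagram of codimension $2$, and solve the resulting system. Its limits are made precise by the work of Oset Sinha, Ruas and Wik Atique (\cite{ORW}). They showed that there is a finite list of generic transitions of monogerms only in the \emph{extra-nice dimensions}, a range smaller than Mather's nice dimensions (\cite{MaVI}). For $n=p$ it already excludes $n=5$.

In this paper we solve the problem for all $n,p\geq2$, without classifying the transitions. By generic maps we mean those of Thom--Mather theory, which in the nice dimensions are the stable maps. For a multisingularity type $\eta$, let $\eta(f)\subset P$ be the manifold of points over which $f$ has type $\eta$. Suppose that $2$ is invertible in the coefficients and that orientations are ignored. We prove (Theorem \ref{basis}) that the local invariants are exactly the functions
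\[
I(f)=\mathrm{const}+\sum_{\dim\eta(f)\ \mathrm{even}}a_\eta\,\chi(\eta(f))+a\,\chi(N\times_PN),
\]
where $N\times_PN=\{(x,x'):f(x)=f(x')\}$ and the last term is present only when $n\geq p$ are both even. The only possible relation among these invariants is the one that expresses $\chi(N)$. For example, for $n=p=2,\ldots,8$ the space of local invariants modulo constants has dimension $3,4,10,14,30,44,86$.

With orientations and $P=\R^p$, two further kinds of invariants appear (Theorem \ref{oriented}). There is one integral of the winding number when $p=n+1$, and there are the cocycles of degree $p+1$ in Vassiliev's complex of stable multigerms. With arbitrary coefficients, the increment of a local invariant along a path is always the Euler integral of an essentially unique natural function (Corollary \ref{repr}). For $P=\R^p$ the functions that occur are characterized by a linear system whose coefficients are Euler characteristics of links of stable germs (Theorem \ref{closed}). The torsion invariants are thus described as a kernel, and not by a closed list. Semi-local invariants, such as Arnold's strangeness, are not considered.

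The idea is to regard a transition as a stratified Morse point of the time function on the discriminant of a map in dimensions $(n+1,p+1)$. The jumps of a local invariant then behave like the multiplicities of a conic Lagrangian cycle. Such cycles correspond to constructible functions by a theorem of Kashiwara (\cite{Ka}), which suggested our argument although we do not use it. Here, however, the covectors that would change the topology of $N$ are missing. We show that this matters for only four kinds of germs, which can be treated by hand. Euler integrals were used to express particular invariants by Viro (\cite{Vi}) and Goryunov (\cite{Go97}), and relations among the numbers $\chi(\eta(f))$ are studied in \cite{Se,DF}.

Section 2 fixes the notation. In Section 3 we study the jumps along one stratum, and in Section 4 the four exceptional cases. Section 5 contains the classification with arbitrary coefficients, and Section 6 the explicit bases and examples. In Section 7 we give a torsion invariant which turns the non-density theorem of \cite{ORW} into a non-existence theorem.

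\section{Notation}

Throughout, $n,p\geq2$, $N$ is a closed $n$-manifold, $P$ is a connected $p$-manifold and $A$ is an abelian group. We consider the smooth maps $N\to P$ in one homotopy class. When $n\geq p$ we put $k=n-p$. There are two settings. In the \emph{unoriented} one, an isomorphism of germs is any $\A$-equivalence. In the \emph{oriented} one, $N$ is oriented, $P=\R^p$, and isomorphisms preserve the orientations of source and target.

We write $\Sigma(f)$ for the set of non-submersive points of $f$. The \emph{germ of $f$ at $y\in P$} is its multigerm at $\Sigma(f)\cap f^{-1}(y)$, which may be empty. We denote by $\chi$ the Euler characteristic with compact supports. If $\phi$ is constant on the strata $X$ of a stratification, then $\int\phi=\sum_X\phi(X)\chi(X)$.

\subsection{Types and generic maps}

We recall some facts from \cite{GWPL,Ma76}. The maps that are not of finite singularity type have infinite codimension, so they can be avoided in families. We assume that all maps and germs have finite singularity type. Every germ has a stable unfolding, unique up to isomorphism and trivial unfolding.

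A stable germ is isomorphic to a polynomial one. It has a representative $G:U\to V$ which has only stable germs and is proper and finite-to-one on $\Sigma(G)$. Such a map has a canonical stratification, built by increasing codimension. The open strata form the complement of $G(\Sigma(G))$. At step $c$ one removes from the remaining closed set the largest open subset $X$ such that $X$ is a submanifold of codimension $c$, the map $\Sigma(G)\cap G^{-1}(X)\to X$ is a local diffeomorphism of manifolds, and Whitney's conditions hold over the new strata in source and target. The strata are the components of these sets.

We impose one more condition at each step: each member of a fixed finite list of stable classes occurs at all or at none of the points of a stratum. This is again a semialgebraic condition, satisfied on a dense open set, so the construction is unaffected. The list contains the simple immersed point and the multigerms of codimension at most $4$ with Morin branches. If $(n,p)$ is nice, it also contains all stable multigerms in dimensions $(n,p)$.

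The result is a Whitney stratification for which $G$ is a stratified map. It is locally semialgebraic in suitable coordinates, and compatible with isomorphisms and trivial unfoldings. Hence the components of the locus of a listed class are strata.

A \emph{type} is a class of stable germs for the equivalence relation generated by isomorphism, trivial unfolding and motion of the base point within a stratum. Its codimension is that of the stratum. In the oriented setting the stable germs carry a relative orientation, that is, an orientation of $TU\oplus G^*TV$ along $\Sigma(G)$, and this is part of the type. \emph{Cooriented types} are defined in the same way, adding a coorientation of the stratum. The empty type, the simple immersed point ($n<p$) and the folds ($n\geq p$) are called \emph{elementary}.

A germ is \emph{generic} if it is a pull-back $j^*G$ of a stable germ by a map $j$ transverse to the strata. It inherits the stratification and the type. A map is generic if all its germs are. In the nice dimensions the unlisted germs occur in codimension greater than $p$ (\cite{MaVI}). There the generic maps are the stable ones, and the types of codimension at most $p$ are the classes of stable multigerms.

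\subsection{Transitions}

Let $X$ be a stratum of a stable map $G$, with conormal bundle $T^*_X$. A covector $\xi\in T^*_X$ is \emph{degenerate} if it is a limit of conormals to other strata. The degenerate covectors form a closed set of positive codimension, since they lie in the frontiers of semialgebraic sets of dimension $\dim V$. We call $\xi$ \emph{admissible} if $\xi\neq0$ and $\xi\circ dG_x\neq0$ for each $x\in\Sigma(G)$ over its base point. Elementary strata have no admissible covectors.

A \emph{pair} $(F,\tau)$ consists of a generic germ $F=j^*G:(\R^{n+1},S)\to(\R^{p+1},z)$ and a function germ $\tau$ at $z$ such that $\tau$ and $\tau\circ F$ are submersions. It is the germ of a $1$-parameter family with time $\tau$. The point $z$ is \emph{critical} if $d\tau=j^*\xi$ with $\xi\in T_X^*$, where $X$ is the stratum through $j(z)$. This happens exactly when the corresponding member of the family is not generic at $z$. The covector $\xi$ is unique and admissible. Conversely, if $\xi$ is admissible and $d\tau=j^*\xi$, then $(F,\tau)$ is a pair, because every covector annihilating the image of $dG_x$ is conormal to $X$. The codimension of a critical point is $\cod X$.

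\begin{definition}
A pair is a \emph{transition} if $z$ is critical, $\xi$ is not degenerate, and $\tau|j^{-1}(X)$ has a nondegenerate critical point at $z$. The index $\lambda$ of this critical point is the \emph{index} of the transition.
\end{definition}

A transition is a nondegenerate critical point in the sense of stratified Morse theory (\cite{GM}). It is isolated and persists under perturbation. By Whitney's condition (a), genericity is an open condition, and a limit of critical points of codimension at least $c$ is critical of codimension at least $c$.

A \emph{family} over $D$ is a map $N\times D\to P\times D$ of the form $(f_s(x),s)$. A \emph{path} is a family over an interval, usually $[0,1]$, which is a generic map and has generic ends. It is a \emph{Morse path} if all critical points of the time function are transitions.

\begin{lem}\label{approx}
Consider a family over a compact manifold $D$, and disjoint closed subsets $C,C'$ of $P\times D$. By an arbitrarily small deformation, constant over $C'$, the family can be made generic over $C$. If $D$ is an interval, one can also make all critical points in $C$ transitions.
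\end{lem}

\begin{proof}
Choose an unfolding $f_{s,b}$, with $b$ in a small ball $B\subset\R^r$, such that for each $s$ the map $N\times B\to P\times B$ has only stable germs. Pulling back along the graph of a small map $\sigma:P\times D\to B$ gives a perturbed family. It sends $(x,s)$ to $(f_{s,b}(x),s)$, where $b=\sigma(f_{s,b}(x),s)$. We take $\sigma=0$ near $C'$. The first claim is Thom's transversality theorem for the graph of $\sigma$.

For the second, fix $s$. At a critical point, the tangent space to the graph of $\sigma_s:P\to B$ is annihilated by a nonzero conormal $\xi=(\xi_P,\xi_B)$, and $\xi_B\neq0$. The lines $\R\xi$ depend on $p+r-1$ parameters, and for each of them the possible differentials of $\sigma_s$ depend on $pr-p$ parameters. So the $1$-jets in question have codimension at least $p+1$ in $J^1(P,B)$, and at least $p+2$ if $\xi$ is required to be degenerate.

The Hessian of the time on the stratum is, up to a nonzero factor, the restriction of $\xi_B\circ d^2\sigma_s$ to the stratum plus a term determined by the $1$-jet. Its degeneracy is therefore one more condition on the $2$-jet. As $\dim(P\times D)=p+1$, a generic $\sigma$ avoids both bad sets over $C$.
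\end{proof}

In particular, any two generic maps in our homotopy class are joined by a Morse path.

\begin{definition}\label{local}
A \emph{weight} is a function $w$ from the isomorphism classes of transitions to $A$. For a Morse path $F$, let $w(F)$ be the sum of the weights of its transitions. An $A$-valued function $I$ on generic maps is a \emph{local invariant} if there is a weight $w$ such that
\[
I(f_1)-I(f_0)=w(F)
\]
for every Morse path $F$ from $f_0$ to $f_1$. We denote by $\Loc(A)$ the group of local invariants modulo constants.
\end{definition}

We allow simultaneous transitions, since they can be separated by shifting the time near each one. In the low dimensions mentioned in the introduction, the versal unfoldings of germs of $\A_e$-codimension $1$ are dense among the transitions. As jumps are locally constant, Definition \ref{local} is then the usual one. Where the transitions have moduli, we assume nothing about how $w$ depends on them.

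\section{The weights along a stratum}

A weight is \emph{conservative} if it takes the same value on any two Morse paths that are joined by a smooth family of paths. The weight of a local invariant is conservative, because in such a family the ends move through generic maps. In this section and the next, $w$ is a conservative weight.

\begin{lem}\label{conserv}
Suppose that $w$ vanishes on the transitions of codimension less than $c$, where $c=0$ is allowed. Let $(F_s,\tau_s)$ be a smooth deformation of a pair whose base point $z$ is isolated among its critical points of codimension at least $c$. Consider the small $s$ for which all critical points of codimension at least $c$ near $z$ are transitions. The sum of their weights is the same for all such $s$.

Moreover, every transition is the only critical point of some Morse path.
\end{lem}

\begin{proof}
Use $\tau_s$ as a coordinate, so that $F_s(x,t)=(f_{t,s}(x),t)$ and $z=(y_0,0)$. Place $S$ in $N$ and $y_0$ in $P$ by means of charts. Extend $f_{0,0}$ to a map in our homotopy class with no other point of $\Sigma$ over $y_0$, and extend $f_{t,s}$ with a cut-off function.

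Choose a small compact neighbourhood $O$ of $y_0$ such that over $O\times\{0\}$ the map $F_0$ is generic and has no critical point of codimension at least $c$ other than $z$. Perturb as in Lemma \ref{approx}, using for all $(t,s)$ the same $\sigma$, zero near $y_0$. This makes $f_{0,0}$ generic outside the interior of $O$ and preserves the conditions over $O$.

By Sard's theorem there are arbitrarily small $\delta>0$ for which $f_{\pm\delta,0}$ are generic. For small $s$ we obtain paths over $[-\delta,\delta]$ whose critical points of codimension at least $c$ all lie near $z$. If the original pair is a transition, taking $c=0$ proves the last statement.

In general, suppose that for some $s$ these critical points are transitions. By Lemma \ref{approx} we can deform the path to a Morse path, without changing it near them and without creating other critical points of codimension at least $c$. The weight of this Morse path is the sum in the statement. All these Morse paths are joined by families of paths, so their weights agree.
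\end{proof}

Let $X$ be a stratum of codimension $c\leq p+1$ of a stable map, and put $d=p+1-c$. This is the dimension of the corresponding stratum in a path. In the oriented setting with $d=0$, a transition also coorients $X$. In that case we replace $X$ by a component of its double cover of coorientations, and ``type'' means cooriented type.

\begin{prop}\label{normal}
There is a locally constant function $m$ on the admissible nondegenerate covectors in $T_X^*$ such that every transition with covector $\xi$ and index $\lambda$ has weight $(-1)^\lambda m(\xi)$. If $w$ vanishes in codimension less than $c$, then $m$ extends to a locally constant function on all admissible covectors.
\end{prop}

\begin{proof}
Lemma \ref{conserv} shows that $w$ is constant along smooth families of transitions. Write $V=\R^c\times X$ locally, so that $\xi$ is a linear form on $\R^c$ attached to a point $x\in X$. For a transition with covector $\xi$, we can choose coordinates $(a,v)\in\R^c\times\R^d$ in which $j(a,v)=(a,g(a,v))$ and $\tau(0,v)$ is a diagonal quadratic form $Q_\lambda(v)$ of index $\lambda$. Linear interpolation deforms it through transitions to
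\begin{equation}\label{standard}
j(a,v)=(a,x),\qquad \tau=\xi(a)+Q_\lambda(v).
\end{equation}
If $d\geq1$, a reflection in $v$ is a symmetry of \eqref{standard} which reverses both orientations. So the weight depends only on $\xi$ and $\lambda$.

Now apply Lemma \ref{conserv} to $\tau_s=\xi(a)+v_1^3+sv_1+Q_\lambda(v_2,\ldots,v_d)$. For $s>0$ there is no critical point, and for $s<0$ there are two, of indices $\lambda$ and $\lambda+1$. Their weights are therefore opposite. This proves the first statement.

For the second, let $\xi_0$ be admissible, possibly degenerate. The pairs \eqref{standard} with $\lambda=0$ depend smoothly on $\xi$ near $\xi_0$. Their only critical point of codimension at least $c$ is the origin. By Lemma \ref{conserv}, $m$ has the same value at all nondegenerate $\xi$ near $\xi_0$.
\end{proof}

We call a type \emph{exceptional} if it is a pair of folds or a cusp ($n\geq p$), or a double point or a cross-cap with $p=n+1$.

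\begin{prop}\label{connected}
If $X$ is neither elementary nor exceptional, its admissible covectors form a connected dense subset of $T_X^*$.
\end{prop}

\begin{proof}
Consider the points of $\Sigma(G)$ where $dG$ has kernel of dimension $a$ and cokernel of dimension $b=a+p-n\geq1$. By stability they have codimension $ab$ in $U$, so their image has codimension $ab+b-a$ in $V$. The covectors annihilating the image of $dG$ at these points therefore form a set of dimension at most $\dim V-a(b-1)$.

We have $a(b-1)=0$ only for immersed points and for corank one points with $n\geq p$. Among the latter, the cusps have codimension one and the remaining non-folds have codimension at least two. We have $a(b-1)=1$ only for corank one points with $p=n+1$, among which the cross-caps are open and dense. Finally, by stability each additional branch lowers the dimension by at least one. It lowers it by exactly one only if it is a fold, or an immersion with $p=n+1$.

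Hence, over germs that are neither elementary nor exceptional, these covectors form a set of dimension at most $\dim V-2$. Non-elementary germs occur in codimension at least two, so the same bound holds for the zero section of $T_X^*$. Thus the non-admissible covectors form a closed, locally semialgebraic set of codimension at least two in the connected manifold $T_X^*$.
\end{proof}

\section{The exceptional types}

For each exceptional type we now measure how far $m$ is from being constant. Since $n,p\geq2$, these types have $d\geq1$. In the normal forms below, the target coordinates that do not appear in a branch are trivial parameters for that branch. The coordinates $v$ complete the target to $\R^{p+1}$.

\subsection{The case $n\geq p$}

At a fold point $x$, a nonzero covector $\xi$ annihilating the image of $dG_x$ has an index $i\in\{0,\ldots,k+1\}$, namely that of the Hessian of $\xi\circ G$ on $\ker dG_x$. The index of $-\xi$ is $\bar\imath=k+1-i$.

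At a pair of folds, an admissible covector is a sum of two such covectors, of indices $i$ and $j$. These indices determine it up to isomorphism, and we write $m(i,j)=m(j,i)$ for the value of $m$. Relative orientations play no role, because a fold has a source reflection that induces the identity of the target.

A cusp has the normal form $(u,Y)=(u,x^3+ux+Q(\zeta))$, where $Q$ is a quadratic form of index $i$ in $k$ variables. The indices $i$ and $k-i$ give isomorphic germs. The admissible covectors are $\alpha\,du+\beta\,dY$ with $\alpha\neq0$, and none of them is degenerate. We put
\[
\kappa_i(w)=m(du)-m(-du),\qquad 0\leq i\leq k/2 .
\]

\begin{lem}\label{folds}
\begin{enumerate}
\item[i)] There is $\eps(w)\in A$, zero if $k$ is odd, such that $m(i,j)-m(\bar\imath,j)=(-1)^{i+j}\eps(w)$.
\item[ii)] $\kappa_i(w)$ does not depend on the relative orientation of the cusp.
\end{enumerate}
\end{lem}

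\begin{proof}
i) Take the cusp above, together with a fold $Z=Q'(\zeta')$, and
\[
\tau=\alpha u+\beta Y+\gamma Z+Z^2+|v|^2 .
\]
The strata of codimension two are the cuspidal edge $u=Y=0$ and the double locus $Z=0$, $(u,Y)=(-3x^2,-2x^3)$. For $\alpha\gamma\neq0$ the origin is a transition, whatever the value of $\beta$. So its weight $M(\alpha,\gamma)$ depends only on the signs of $\alpha$ and $\gamma$. From now on $\beta=\pm1$.

Let $\gamma$ cross $0$, with $\alpha\neq0$ fixed. There is one more critical point, on the cuspidal edge at $Z=-\gamma/2$, and its weight does not depend on the sign of $\gamma$. Lemma \ref{conserv} gives $M(\alpha,+)=M(\alpha,-)$.

Now let $\alpha$ cross $0$, with $\gamma\neq0$ fixed. Let $i$ and $j$ be the indices of $\beta Q$ and $\gamma Q'$. On the double locus, $\tau=-3\alpha x^2-2\beta x^3+|v|^2$ has one critical point, at $x=-\alpha/\beta$, with second derivative $6\alpha$ in $x$. The Hessian of the first fold there is $-6\alpha\,dx^2\oplus 2\beta Q$. So this point has weight $m(i+1,j)$ for $\alpha>0$ and $-m(i,j)$ for $\alpha<0$. Therefore
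\[
m(i,j)+m(i+1,j)=M(-,\gamma)-M(+,\gamma).
\]
The right-hand side does not depend on the signs of $\beta$ and $\gamma$. Put $\Delta(i,j)=m(i,j)-m(\bar\imath,j)$. Changing the sign of $\beta$ replaces $i$ by $k-i$, and gives $\Delta(i,j)+\Delta(i+1,j)=0$. Changing the sign of $\gamma$ gives $\Delta(j,i)+\Delta(j,i+1)=0$. Hence $\Delta(i,j)=(-1)^{i+j}\Delta(0,0)$. If $k$ is odd, then $\Delta(i,j)=0$ for $i=(k+1)/2$.

ii) If $k\geq1$, use a reflection in $\zeta$. If $k=0$, write $m^\pm_s$ for $m(\pm du)$ at a cusp of local degree $s=\pm1$. Take the swallowtail $(a,b,x^4+ax^2+bx)$ and $\tau=\alpha a+\beta b+a^2+|v|^2$. For $\alpha\neq0$ the origin is a transition, whose weight $M(\alpha)$ depends only on the sign of $\alpha$. Let $\alpha$ cross $0$ with $\beta=\pm1$.

On the cuspidal edge $(a,b)=(-6x^2,8x^3)$ there is one critical point, with $x\sim\alpha/2\beta$. Its index is $0$ for $\alpha>0$ and $1$ for $\alpha<0$. The local degree there is the sign of $x$. The covector is $\beta(2x\,da+db)$, and the coordinate $u$ of the cusp has differential a positive multiple of $x(2x\,da+db)$, modulo the cokernel. So this point has weight $m^+_\beta$ for $\alpha>0$ and $-m^-_{-\beta}$ for $\alpha<0$.

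On the double locus $b=0$, $a<0$, there is a critical point only for $\alpha>0$, and its weight is $m(0,1)$. Thus $m^+_\beta+m^-_{-\beta}=M(-)-M(+)-m(0,1)$ for both values of $\beta$. This says that $m^+_1-m^-_1=m^+_{-1}-m^-_{-1}$.
\end{proof}

\subsection{The case $p=n+1$}

At a double point the admissible covectors form four open quadrants. At the cross-cap $(X,Y,Z)=(x,y^2,xy)$ they form the two half-spaces on which the coefficient of $dX$ is nonzero. In the unoriented setting, reflections permute the four quadrants transitively, and $x\mapsto-x$ exchanges the half-spaces.

In the oriented setting the sheets of the image are cooriented. We write $m(\pm,\pm)$ for the values at a double point, according to the signs of the two components of the covector, so that $m(+,-)=m(-,+)$. We orient the cross-cap so that its coorientation points into the region $\{Z^2<X^2Y,\ X>0\}$; the other relative orientation gives an isomorphic germ. Put
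\[
\eps(w)=m(+,+)-m(+,-),\qquad \kappa(w)=m(dX+dY)-m(-dX+dY).
\]

\begin{lem}\label{sheets}
We have $m(+,-)-m(-,-)=\eps(w)$.
\end{lem}

\begin{proof}
Take the cross-cap together with the sheet $T=0$, and
\[
\tau=\alpha X+Y+\gamma T+X^2+T^2+|v|^2 .
\]
For $\alpha\gamma\neq0$ the origin is a transition, with weight $M(\alpha,\gamma)$ depending only on the signs. There are no critical points on the strata in $\{X=Z=0,\ Y>0\}$, since $\partial_Y$ is tangent to them.

When $\gamma$ crosses $0$, the only other critical point lies on the line of cross-caps, and its weight does not change. So $M(\alpha,+)=M(\alpha,-)$.

When $\alpha$ crosses $0$, the only other critical point lies on the intersection of the two branches. There $\tau=\alpha x+x^2+y^2+|v|^2$, so the point is $(x,y)=(-\alpha/2,0)$. It has index $0$ and covector $dY+\gamma\,dT$. The sign of $dY$ with respect to the coorientation of the first branch changes with the sign of $x$. By Lemma \ref{conserv}, $m(+,s)-m(-,s)$ is the same for both signs $s$.
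\end{proof}

We call $\eps(w)$, $\kappa_i(w)$ and $\kappa(w)$, in the cases where they are defined, the \emph{defects} of $w$. Propositions \ref{normal} and \ref{connected} and the results of this section give the following.

\begin{coro}\label{key}
If all defects of $w$ are zero and $w$ vanishes in codimension less than $c$, then on strata of codimension $c$ the value $m(\xi)$ depends only on the type of the stratum.
\end{coro}

\section{Local invariants are Euler integrals}

\subsection{Densities}

Let $\phi$ be a function which is constant on the strata near a transition with $\tau(z)=0$. Its Morse index is
\[
\mu(\phi)=\int_{B\cap\{-\delta<\tau\leq\delta\}}\phi,
\]
where $B$ is a small closed ball around $z$ and $\delta$ is much smaller than its radius. We use the two main theorems of stratified Morse theory (\cite[Part I, 3.5.4 and 3.7]{GM}, see also \cite[Chapter 5]{Sch}), applied to closed unions of strata and extended by linearity. They say that $\mu(\phi)$ is independent of the choices, that along a Morse path
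\begin{equation}\label{morse}
\sum\mu(\phi)=\int_{P\times(0,1]}\phi,
\end{equation}
and that
\begin{equation}\label{product}
\mu(\phi)=(-1)^\lambda m_\phi(\xi),\qquad m_\phi(\xi)=\phi(z)-\int_{L^-}\phi .
\end{equation}
Here $L^-$ is the intersection of $\{\xi=-\delta\}$ with a small closed ball in a normal slice to the stratum.

A \emph{type function} is an $A$-valued function on the types of codimension at most $p+1$ which vanishes on the empty type. In the oriented setting it is defined on cooriented types in codimension $p+1$. It gives a function on the target of every path.

We need a few functions which are not of this kind. Let $e_0\in\{0,1\}$ be the parity of the Euler characteristic of a regular fibre. It depends only on the homotopy class, since regular fibres are cobordant. It is zero if $n<p$, if $k$ is odd, or if $P$ is not compact. For a generic map or family $f$ put
\[
e(y)=\chi(f^{-1}(y))-e_0 .
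\]
In the oriented setting with $p=n+1$, let $\ind$ be the winding number of $f(N)$ around the points off the image, signed so that it increases in the direction of the coorientation. At a point of the image, define $\ind$ as the minimum of the nearby values. Both functions are constant on strata by Thom's first isotopy lemma. We define $\theta_1$ and $\theta_2$ in two cases:
\begin{enumerate}
\item[(I)] if $n\geq p$ and $k$ is even, $\theta_1=\lfloor e/2\rfloor$ and $\theta_2=\lfloor e^2/4\rfloor$;
\item[(II)] in the oriented setting with $p=n+1$, $\theta_1=\ind$ and $\theta_2=e\cdot\ind$.
\end{enumerate}

\begin{definition}
A \emph{density} is an expression $\phi=\phi_0+a_1\theta_1+a_2\theta_2$, where $\phi_0$ is a type function and $a_1,a_2\in A$. Outside cases (I) and (II) the last two terms are absent. We denote the group of densities by $\mathscr D(A)$.
\end{definition}

The germ of $f$ at a point determines $e$ nearby up to an additive constant. Indeed, outside a small neighbourhood of the singular points of the fibre, $f$ is a proper submersion. In case (I) this constant is even. In all other cases $e$ vanishes at regular values, so the constant is zero and $e$ is a type function. In case (I) the parity $\rho\in\{0,1\}$ of $e$ is a type function, equal to $1$ on folds, and
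\begin{equation}\label{thetas}
e=2\theta_1+\rho,\qquad e^2=4\theta_2+\rho .
\end{equation}
So $e$ is a density in all cases.

The germ also determines $\ind$ up to a constant, because it determines the jumps of $\ind$ across the sheets. It follows that the germ determines $\theta_1$ and $\theta_2$ up to integer combinations of $1$ and $e$. Now $\mu(1)=0$. We also have $\mu(e)=0$: apply \eqref{morse} to a path with a single transition and use $\chi(N\times(0,1])=0$. Hence $\mu(\phi)$ is a well-defined weight for every density $\phi$. It is conservative by \eqref{morse} and the isotopy lemma.

\begin{lem}\label{defects}
For a type function $\phi_0$, the weight $\mu(\phi_0)$ has $\eps=0$, $\kappa=0$ and $\kappa_i=-b_i-b_{i+1}$, where $b_i=b_{\bar\imath}$ is the value of $\phi_0$ on the fold of index $i$. The weight $\mu(\theta_1)$ has $\eps=0$ and all its other defects equal to $1$. The weight $\mu(\theta_2)$ has $\eps=1$.
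\end{lem}

\begin{proof}
We use \eqref{product}. At a pair of folds, $L^-$ is a segment that meets each fold once, so $m_{\phi_0}(i,j)=\phi_0(z)-b_i-b_j$. At a cusp, $L^-$ meets folds of indices $i$ and $i+1$ when $\xi=du$, and no fold when $\xi=-du$. When $p=n+1$, the function $\phi_0$ is invariant under the reflections of the double point and of the cross-cap. This proves the first statement.

In case (I) we may take $A=\Z$. By \eqref{thetas}, $2\mu(\theta_1)=-\mu(\rho)$, which gives the defects of $\mu(\theta_1)$. At a pair of folds with covector $\xi_1+\xi_2$, write $e=\mathrm{const}+e_1+e_2$, where $e_\nu$ depends only on the coordinate $\xi_\nu$ and vanishes for $\xi_\nu<0$. By Morse theory $e_1(0)=(-1)^i$ and $e_2(0)=(-1)^j$. A function of a single coordinate contributes nothing to \eqref{product}, and $e_1e_2$ vanishes on $L^-$. Hence
\begin{equation}\label{square}
m_{e^2}(i,j)=2(-1)^{i+j}.
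\end{equation}
So $\eps(\mu(e^2))=4$ and $\eps(\mu(\theta_2))=1$.

In case (II), near a double point we have $e=1_{x=0}+1_{y=0}$ and, up to a constant, $\ind=1_{x>0}+1_{y>0}$. Thus $m_{\theta_1}=0$ there, while $m_{\theta_2}$ takes the values $0,-1,-2$ on $(+,+)$, $(+,-)$, $(-,-)$.

Near the cross-cap put $R_\pm=\{Z^2<X^2Y,\ \pm X>0\}$. Up to a constant, $\ind=1_{R_+}-1_{\overline{R}_-}$. For $\xi=dX+dY$, the set $L^-$ misses $R_+$ and meets $\overline R_-$ in a closed disc, so $m_{\theta_1}=-1+1=0$. For $\xi=-dX+dY$, it misses $\overline R_-$ and meets $R_+$ in an open disc together with an open boundary arc. This set has $\chi=0$, so $m_{\theta_1}=-1$.
\end{proof}

\begin{teo}\label{weights}
The map $\phi\mapsto\mu(\phi)$ induces an isomorphism from $\mathscr D(A)/Ae$ to the group of conservative weights.
\end{teo}

\begin{proof}
Each class modulo $Ae$ has a unique representative whose type function vanishes on one chosen elementary type. We choose the simple immersed point if $n<p$, and the fold of index $h=\lfloor(k+1)/2\rfloor$ if $n\geq p$. We must show that every conservative weight $w$ is $\mu(\phi)$ for exactly one such $\phi$.

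By Lemma \ref{defects}, the equation $\eps(\mu(\phi))=\eps(w)$ determines $a_2$ in cases (I) and (II), and is empty otherwise. In case (II) the equation for $\kappa$ then determines $a_1$. If $n\geq p$, the remaining equations are
\[
a_1-b_i-b_{i+1}=\kappa_i(w-a_2\mu(\theta_2)),\qquad 0\leq i\leq k/2,
\]
with $a_1=a_2=0$ if $k$ is odd. For even $k$ we have $b_h=b_{h+1}=0$, and the equation with $i=h$ determines $a_1$. For either parity, the equations with $i<h$ determine $b_{h-1},\ldots,b_0$ in turn. After subtracting these terms, we may assume that $w$ has no defects.

Let $\eta$ be a non-elementary type of codimension $c$. It has transitions, by \eqref{standard}. The weight $\mu(1_\eta)$ has no defects. It has $m=1$ on $\eta$, and vanishes on all other types of codimension at most $c$. So if $w$ vanishes in codimension less than $c$, Corollary \ref{key} gives unique values of $\phi_0$ in codimension $c$ whose subtraction makes $w$ vanish in codimension $c$. Induction on $c$ finishes the proof.
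\end{proof}

\begin{coro}\label{repr}
For every local invariant $I$ there is a density $\phi$, unique modulo $Ae$, such that along every path
\begin{equation}\label{increment}
I(f_1)-I(f_0)=\int_{P\times(0,1]}\phi .
\end{equation}
\end{coro}

\begin{proof}
By the last statement of Lemma \ref{conserv}, $I$ determines its weight. Apply Theorem \ref{weights} and \eqref{morse}. The formula extends from Morse paths to all paths by Lemma \ref{approx}.
\end{proof}

\subsection{Closed densities}

For a function $\psi$ that is constant on strata, let $\Lambda\psi(z)$ be its integral over a small sphere around $z$. If $\psi$ has compact support, then
\begin{equation}\label{sullivan}
\int\Lambda\psi=0 .
\end{equation}
This is the identity behind Sullivan's theorem (\cite{Su}). To check it, triangulate and note that $\Lambda1_\sigma=1_\sigma-(-1)^{\dim\sigma}1_{\operatorname{int}\sigma}$ for a closed simplex $\sigma$.

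On the target of a generic map, or of a generic $2$-parameter family, we have
\begin{equation}\label{eigen}
\Lambda1=1-(-1)^p,\qquad \Lambda e=(1-(-1)^n)\,e .
\end{equation}
For the second formula, the preimage $W$ of a small closed ball around $z$ has the Euler characteristic of the fibre over $z$, and $\chi(\partial W)=(1-(-1)^n)\chi(W)$.

Let $\phi$ be a density, and consider a generic $2$-parameter family. Over a small sphere the family is a generic map in dimensions $(n+1,p+1)$, so $\Lambda\phi$ is defined. In the oriented setting we coorient the sphere inwards. By \eqref{eigen}, the functions
\[
\Lambda\theta_1-(1-(-1)^p)\theta_1,\qquad \Lambda\theta_2-(1-(-1)^n)\theta_2
\]
are unaffected by the ambiguities of $e$ and $\ind$, and they vanish at regular values. By local topological triviality along strata, they depend only on the type. The same is true of $\Lambda\phi_0$, with cooriented types in codimension $p+2$ in the oriented setting. So $\Lambda\phi$ is again a combination of $\theta_1$, $\theta_2$ and a function of the type, now defined up to codimension $p+2$.

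\begin{definition}
A density $\phi$ is \emph{closed} if $\Lambda\phi=ae$ for some $a\in A$.
\end{definition}

This is a linear system with one equation for each type of codimension at most $p+2$, and at most two more for the coefficients of $\theta_1$ and $\theta_2$.

\begin{lem}\label{stokes}
Consider a generic family over a disc $D$ whose restriction to $\partial D$ is generic. Coorient $\partial D$ outwards. Then
\[
\int_{P\times\partial D}\phi=-\int_{P\times\operatorname{int}D}\Lambda\phi .
\]
\end{lem}

\begin{proof}
Orient each $1$-dimensional stratum $\ell$. Let $\phi_\pm$ be the values of $\phi$ on a hypersurface transverse to $\ell$ and cooriented by $\pm\ell$; they coincide in the unoriented setting. Let $\psi$ be $\phi_+$ on $\ell$, $\phi$ on the strata of higher dimension, and zero on the $0$-dimensional strata and outside $P\times D$.

At a point of $P\times\partial D$, the integral of $\psi$ over a small closed hemisphere is the value of $\psi$ at the centre. Therefore $\Lambda\psi$ equals $\Lambda\phi$ in the interior and $\phi$ on the boundary, apart from an excess $\phi_+-\phi_-$ along each $\ell$ and at its initial point. A circle and a half-open interval have $\chi=0$, so the claim follows from \eqref{sullivan}.
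\end{proof}

\begin{teo}\label{closed}
Let $P=\R^p$. In either setting, and for every abelian group $A$, formula \eqref{increment} gives an isomorphism
\[
\Loc(A)\cong\{\text{closed densities}\}/Ae .
\]
\end{teo}

\begin{proof}
Suppose that $\Lambda\phi=ae$. A closed path bounds a family over a disc, which we can make generic by Lemma \ref{approx}. By Lemma \ref{stokes}, the integral of $\phi$ over the closed path is $-a\chi(N)$. This holds in particular for a constant path, so it is zero. Hence \eqref{increment} defines a function $I$ up to a constant, and $I$ is local by \eqref{morse}.

Conversely, let $\phi$ be the density of a local invariant. By Lemma \ref{stokes},
\begin{equation}\label{discs}
\int_{P\times\operatorname{int}D}\Lambda\phi=0
\end{equation}
for every family as in that lemma. Let $\psi$ be the density obtained by restricting $\Lambda\phi$ to codimension at most $p+1$. Given a path $f_t$ over $[-1,1]$, apply \eqref{discs} to the family $(f_t(x),t,s)$ over the unit disc. This gives $\int_{P\times(-1,1)}\psi=0$. For constant paths it says that $\int_P\psi=0$ for every generic map. Therefore $\int_{P\times(-1,1]}\psi=0$ for every path, and $\mu(\psi)=0$. By Theorem \ref{weights}, $\psi=ae$ for some $a\in A$. A constant family in \eqref{discs} gives $a\chi(N)=0$.

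It remains to consider a type of codimension $p+2$. Represent it by a generic germ in dimensions $(n+2,p+2)$. The linear maps of rank at most one have codimension $(n+1)(p+1)>n+2$. So after a small perturbation, which preserves the type, all branches have rank at least two. A general linear projection of the target to $\R^2$ then makes the germ a $2$-parameter family.

Extend it to a generic family on $N$, as in Lemma \ref{conserv}. Moving the base point $z$ by a small diffeomorphism of the target, we may assume that no other $0$-dimensional stratum has the same parameter value. For a small general disc around this value, \eqref{discs} reads $(\Lambda\phi-ae)(z)+a\chi(N)=0$. So $\Lambda\phi=ae$ at $z$ as well.
\end{proof}

\section{A basis for the local invariants}

In this section $A$ is a module over $\Z[1/2]$. For a generic map $f$, write $\chi_\eta(f)=\chi(\eta(f))$. A nonempty type is \emph{even} if $p-\cod\eta$ is even and nonnegative. Let $\mathscr E$ be the set of even types, with one type removed in two cases. If $n$ is even and $n<p$, we remove the simple immersed point. If $n$ is even, $p$ is odd and $n>p$, we remove the definite fold.

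We define one further invariant $J$ in the following cases:
\[
J(f)=\begin{cases}
\chi(N\times_PN)&\text{if $n\geq p$ are both even,}\\
\int_P\ind&\text{in case (II) with $p$ even,}\\
\int_Pe\cdot\ind&\text{in case (II) with $p$ odd.}
\end{cases}
\]
In all other cases the terms containing $J$ below are to be omitted. Since $N\times_PN\to P$ is a fibre bundle over each stratum, $\chi(N\times_PN)$ differs from $\int_Pe^2$ by a constant.

Let $\psi$ be a density which does not depend on the coorientations of types. Then $\int_P\psi$ is a local invariant. Indeed, its increment is $\int_{P\times(0,1]}\psi-\int_{P\times[0,1)}\psi$. Applying \eqref{morse} and \eqref{product} to the path and to its reverse, we see that its weight is given by
\begin{equation}\label{jump}
m(\xi)=m_\psi(\xi)-(-1)^dm_\psi(-\xi).
\end{equation}
In particular, the $\chi_\eta$ and $J$ are local invariants.

\begin{prop}\label{euler}
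Every invariant $\int_P\psi$ of this kind can be written uniquely as
\begin{equation}\label{form}
a_0+\sum_{\eta\in\mathscr E}a_\eta\chi_\eta+aJ,\qquad a_0,a_\eta,a\in A .
\end{equation}
\end{prop}

\begin{proof}
We first prove existence. In case (I), \eqref{thetas} reduces the integrals of $\theta_1$ and $\theta_2$ to integrals of type functions, of $e^2$, and of $e$. The integral of $e$ is constant. If $n$ and $p$ are odd, \eqref{eigen} shows that $\Lambda(e^2)-2e^2$ does not change when a constant is added to $e$, so it is a type function. By \eqref{sullivan}, $\int e^2$ is then the integral of a type function. In case (II), the same argument with $\Lambda\theta_i-2\theta_i$ eliminates $\theta_1$ when $p$ is odd and $\theta_2$ when $p$ is even.

If $\eta(f)$ has odd dimension, then $\Lambda1_\eta-2\cdot1_\eta$ is a type function supported in higher codimension. By \eqref{sullivan}, $\chi_\eta$ is a combination of the $\chi_{\eta'}$ with $\cod\eta'>\cod\eta$. Repeating this eliminates all types that are not even. Finally, in the two cases where a type was removed from $\mathscr E$, the function $e$ is a type function with value $1$ on that type. The relation $\int e=\chi(N)$ eliminates it.

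For uniqueness, suppose that \eqref{form} is constant, so that its weight is zero. We compute this weight with \eqref{jump} and the proof of Lemma \ref{defects}. The weights of the $\chi_\eta$ have $\eps=0$ and $\kappa=0$. In the three cases of the definition of $J$, the weight of $J$ has respectively $\eps=8$ (by \eqref{square}), $\kappa=2$ and $\eps=2$. For the second value we use that $m_{\ind}$ is constant on each half-space at the cross-cap, by Proposition \ref{normal}. Hence $a=0$.

The only elementary types that can belong to $\mathscr E$ are folds, when $n\geq p$ and $p$ is odd. Let $b_i$ be their coefficients. At a cusp $d=p-1$ is even, and \eqref{jump} gives $b_i+b_{i+1}=0$. If $n$ is even, then $b_0=0$ by the definition of $\mathscr E$. If $n$ is odd, then $b_{k/2}=b_{k/2+1}$. In both cases all $b_i$ vanish.

If some $a_\eta$ is still nonzero, choose such an $\eta$ of least codimension. It is not elementary and $d$ is odd, so its transitions have weight $\pm2a_\eta\neq0$. This is a contradiction.
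\end{proof}

\begin{teo}\label{basis}
In the unoriented setting, for any $N$ and $P$ and any homotopy class, the local invariants are exactly the functions \eqref{form}, and the coefficients are unique.
\end{teo}

\begin{proof}
Let $\phi$ be the density of $I$. Formula \eqref{increment} for the reversed path gives $I(f_0)-I(f_1)=\int_{P\times[0,1)}\phi$. Subtracting this from \eqref{increment}, we obtain
\[
2\bigl(I(f_1)-I(f_0)\bigr)=\int_{P\times\{1\}}\phi-\int_{P\times\{0\}}\phi .
\]
So $I=\frac12\int_P\phi+\mathrm{const}$, and Proposition \ref{euler} applies.
\end{proof}

In the oriented setting, let $C^q$ be the group of $A$-valued functions on cooriented types of codimension $q$ which change sign with the coorientation. Summing over the link gives a map $C^q\to C^{q+1}$. This is Vassiliev's universal complex (\cite{Va88}) for relatively oriented stable multigerms. We denote its group of cocycles in degree $p+1$ by $Z^{p+1}$.

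\begin{teo}\label{oriented}
In the oriented setting, $\Loc(A)$ is the direct sum of the group of invariants \eqref{form}, modulo constants, and of $Z^{p+1}$. The invariant associated with a cocycle has as its increment the weighted count of the $0$-dimensional strata of a path.
\end{teo}

\begin{proof}
Write the density of $I$ as $\phi^++\phi^-$, where $\phi^+$ does not depend on coorientations and $\phi^-\in C^{p+1}$. Reversing a path preserves relative orientations and reverses the coorientations of the $0$-dimensional strata. The computation in the previous proof now shows that $I-\frac12\int_P\phi^+$ has density $\phi^-$.

For any $\phi^-\in C^{p+1}$, the function $\Lambda\phi^-$ is supported in codimension $p+2$, where it is the coboundary of $\phi^-$ up to sign. By Theorem \ref{closed}, $\phi^-$ is the density of an invariant if and only if it is a cocycle.

The sum is direct. Reversing the orientations of both source and target of a transition preserves the weights of the invariants \eqref{form}, and changes the sign of $\mu(\phi^-)$.
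\end{proof}

The invariants $\chi_\eta$ and $J$ take integer values, and $Z^{p+1}$ is defined by integer equations. So in the nice dimensions the two theorems also give the rank of $\Loc(\Z)$.

\begin{ex}
For $(n,p)=(2,2)$ the unoriented basis consists of the number of cusps, the number of double points and $\chi(N\times_PN)$. This agrees with the three invariants of \cite{OA}, and shows that their Bennequin-type invariant is a combination of these.

For $(2,3)$ in the oriented setting, we obtain the numbers of triple points and of cross-caps, and $\int e\cdot\ind$. Here $C^4=0$, because both types of codimension $4$ have a symmetry that reverses the target and preserves the relative orientation. So the rank is three, as in \cite{Go97}.

For $(3,3)$ the unoriented basis is given by $A_1$, $A_1^3$, $A_2A_1$ and $A_3$. In the oriented setting $A_2A_1$ splits into two types, which gives five of the seven invariants of \cite{Go13}. The other two account for $Z^4$.
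\end{ex}

\begin{ex}
For maps to a surface there are $r=\lfloor(n+1)/2\rfloor$ types of folds and $\lfloor n/2\rfloor$ types of cusps. The unoriented rank is $r(r+1)/2+\lfloor n/2\rfloor$ for odd $n$, and one more for even $n$.

For $n=p$, Mather's list (\cite{MaVI}) contains $s_c=1,1,1,3,2,5,4,8$ real monogerms of codimension $c=1,\ldots,8$. The numbers of types of codimension $c$ are the coefficients of $\prod_c(1-q^c)^{-s_c}$, namely $1,2,3,7,10,20,30,56$. Theorem \ref{basis} gives the following ranks.
\[
\begin{array}{|c|ccccccc|}
\hline
n=p&2&3&4&5&6&7&8\\ \hline
\text{rank}&3&4&10&14&30&44&86\\ \hline
\end{array}
\]
The last four pairs are not extra-nice.
\end{ex}

\section{Paths outside the extra-nice dimensions}

The locally stable $1$-parameter families of \cite{ORW} are the families of maps which unfold all their singular points versally and are stable except at finitely many times. It is shown there that they are not dense outside the extra-nice dimensions. One may still ask whether any two homotopic stable maps are joined by at least one such family. A local invariant of order two in $\Loc(\Z/2)$ shows that they are not.

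\begin{prop}
Suppose that $(n,p)$ is nice but not extra-nice. There is a non-constant local invariant of stable maps $N\to\R^p$, with values in $\Z/2$, which is constant along locally stable families. In particular, some pairs of stable maps $N\to\R^p$ are not joined by any locally stable family.
\end{prop}

\begin{proof}
Let $Z\subset J^l(n,p)$ be the algebraic set of jets whose $\A^l$-orbit has codimension at least $n+2$. By \cite[Lemma 6.2]{ORW}, for large $l$ the extra-nice dimensions are characterized among the nice ones by $\cod Z\geq n+2$. So here $\cod Z\leq n+1$. The jet extension of a stable map, and that of a locally stable family, is transverse to all orbits and therefore misses $Z$. Since stable maps are dense, $\cod Z=n+1$.

A real algebraic set has a fundamental class modulo $2$ in Borel--Moore homology (\cite{BH}). This class is unique, hence invariant under $\A^l$, and it defines a class in the associated subbundle of $J^l(N,\R^p)$. The jet extension of a homotopy between stable maps has an intersection number with this class. Since $C^\infty(N,\R^p)$ is convex, this number depends only on the ends, and so it is the increment of a function $I$. Along a Morse path it is a sum of local intersection numbers determined by the transitions. Thus $I$ is local, and it is constant along locally stable families.

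Finally, choose a homotopy whose jet extension crosses $Z$ transversally at a smooth point. Perturb it so that all crossings are of this kind and occur at different times. Restrict it to a short interval containing one crossing, and perturb the ends to make them stable. The values of $I$ at the two ends are different.
\end{proof}

\end{document}
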